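\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)},leftmargin=2.6em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathsf H}
\newcommand{\II}{\mathsf I}
\newcommand{\TC}{\mathsf C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\varnothing}
\title{\bfseries Transcendence and undecidability\\ in the hypergraph Erd\H{o}s--Rogers problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

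\begin{abstract}
The Erd\H{o}s--Rogers function $f_{F,G}(n)$ is the size of the largest $F$-free vertex set that can be guaranteed in a $G$-free $k$-graph on $n$ vertices. The pairs for which it grows polynomially were recently characterized. We show that the exponent of growth has no comparable description. For every $k\ge3$, there are $k$-graphs $F$ and $G$ such that $f_{F,G}(n)=n^{\gamma+o(1)}$ with $\gamma$ transcendental. Moreover, no algorithm decides whether the exponent of a given pair equals a given rational number, even when the exponent is known to exist.

Both results come from a transfer theorem. It turns the optimal constant of an information inequality into the exponent of a single pair of hypergraphs, provided that linear random variables approach equality. We apply it to inequalities whose optimal constants are infinite series computed by weighted automata.
\end{abstract}

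\section{Introduction}\label{sec:intro}

By a $k$-graph we mean a finite $k$-uniform hypergraph. Copies are not required to be induced. For $k$-graphs $F$ and $\Gamma$, let $\alpha_F(\Gamma)$ be the largest size of a vertex set of $\Gamma$ that spans no copy of $F$. The \emph{Erd\H{o}s--Rogers function} of a pair $F,G$ is
\[
 f_{F,G}(n)\coloneqq\min\{\alpha_F(\Gamma)\colon \Gamma\text{ is a $G$-free $k$-graph on $n$ vertices}\}.
\]
It is nondecreasing in $n$. When $F$ is an edge, it is the inverse of the off-diagonal Ramsey number of $G$. We say that $(F,G)$ has \emph{exponent} $\gamma$ if $f_{F,G}(n)=n^{\gamma+o(1)}$.

Erd\H{o}s and Rogers~\cite{ER} introduced the function for pairs of complete graphs. The exponent is $1/2$ for $(K_{s-1},K_s)$, by Dudek, Retter and R\"odl~\cite{DRR}, and $1/3$ for $(K_2,K_4)$, by Mattheus and Verstra\"ete~\cite{MaV}. General pairs of graphs were studied by Balogh, Chen and Luo~\cite{BCL}, Mubayi and Verstra\"ete~\cite{MV}, and Gishboliner, Janzer and Sudakov~\cite{GJS}. He and Nie~\cite{HN} extended the study to hypergraphs. Conlon et al.~\cite[Section~4.2]{CFG} raised the related question of which growth rates occur for off-diagonal hypergraph Ramsey numbers.

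A general description of polynomial growth would have to answer three questions.
\begin{enumerate}
\item For which pairs is $f_{F,G}(n)$ at least a positive power of $n$?
\item When the exponent exists, must it be rational, or at least algebraic?
\item Can an algorithm compare the exponent with a given rational number?
\end{enumerate}
He and Nie~\cite{HN} proved polynomial growth when $G$ is contained in an iterated blowup of $F$. They conjectured the converse, which Hajebi~\cite{Haj} recently proved. The second question is the counterpart of the rationality question of Erd\H{o}s and Simonovits for Tur\'an exponents~\cite{Erd}. Every previously determined Erd\H{o}s--Rogers exponent that we know of is rational. We answer the second and third questions negatively in every uniformity $k\ge3$.

\begin{theorem}\label{thm:trans}
For every $k\ge3$, there are $k$-graphs $F,G$ and a transcendental number $\gamma\in(0,1)$ such that $f_{F,G}(n)=n^{\gamma+o(1)}$.
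\end{theorem}

\begin{theorem}\label{thm:undec}
Fix $k\ge3$. From an instance of Post's correspondence problem one can compute $k$-graphs $F,G$ and a positive integer $N$ such that $(F,G)$ has an exponent $\gamma$, and the following statements hold.
\begin{enumerate}
\item If the instance has no solution, then $\gamma=1/N$.
\item If the instance has a solution, then $\gamma>1/N$.
\end{enumerate}
Hence it is undecidable, given $F$, $G$ and $N$, whether $f_{F,G}(n)=n^{1/N+o(1)}$.
\end{theorem}

Both theorems are instances of one formula. Let $A$ be a finite nonempty alphabet. A function $p\colon A^*\to\mathbb Z$ is \emph{recognizable} if
\[
 p(a_1\cdots a_\ell)=uM_{a_1}\cdots M_{a_\ell}v
\]
for some integer row vector $u$, integer square matrices $M_a$, and integer column vector $v$. These data form a \emph{weighted automaton}; see~\cite{BR}. For an integer $b$, put
\[
 \xi_b(p)\coloneqq\sum_{w\in A^*}b^{-2|w|}\max\{p(w),0\}.
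\]

\begin{theorem}\label{thm:main}
Fix $k\ge3$. From a weighted automaton for $p$ one can compute integers $b\ge2$ and $N>2\xi_b(p)+1$, and $k$-graphs $F,G$, such that $(F,G)$ has exponent
\[
 \frac1{N-2\xi_b(p)}.
\]
\end{theorem}

The proof needs distinct edges to share two vertices, and it needs the freedom to choose $F$. It does not settle the corresponding questions for graphs, or for Ramsey numbers, where $F$ is an edge.

\paragraph{Proof outline.}
The hypergraph $F$ has a special vertex $z$. If every $t$-set of a host contains $F$, then there is a random copy of $F$ in which $z$ is nearly uniform, and the vertices that we use lose on average only about $\log t$ bits of entropy each. We divide these vertices into blocks, resample part of each block, and declare some of the resulting vertices to be outputs. The hypergraph $G$ consists of two such configurations with common outputs. It embeds in the host unless the outputs nearly determine $z$. The exponent is therefore governed by the amount of information about $z$ that can reach the outputs. We choose the resampling rules so that this amount is the optimal constant of a prescribed information inequality. Linear codes that are nearly extremal for the inequality give matching hosts.

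The inequality itself is built from the automaton. Repeated resampling along a word $w$ produces conditional entropies that obey the recurrences of the automaton, up to an error proportional to $|w|+1$. These errors are summed with geometric weights, so a fixed penalty absorbs all of them.

Several ingredients have precedents. Resampling is the copy method of Zhang and Yeung~\cite{ZY}, which Mat\'u\v{s}~\cite{Mat} applied an unbounded number of times. Kopparty and Rossman~\cite{KR} used conditionally independent gluing to construct random homomorphisms. C.~T.~Li~\cite{Li} and K\"uhne and Yashfe~\cite{KY} encoded undecidable problems in conditional information inequalities. Mehta, Slofstra and Zhao~\cite{MSZ} set geometric growth against polynomial errors in an operator-algebraic setting. Hatami and Norine~\cite{HaN} and H.~Li and Liu~\cite{LL} used penalties that outweigh the gain from any defect to obtain exact thresholds in density problems. Our hosts use a random coloring of pairs, as in He and Nie~\cite{HN}.

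Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:automata} constructs the inequality, and Section~\ref{sec:tests} rewrites it in terms of resampling. Section~\ref{sec:pair} defines $F$ and $G$. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two bounds on $f_{F,G}$, and Section~\ref{sec:cons} deduces the theorems.

\section{Entropy and linear systems}\label{sec:prelim}

Random variables take finitely many values, and logarithms have base $2$. We write $\HH$ for entropy, $\II$ for mutual information, and
\[
 \TC(X_1,\ldots,X_j\mid O)\coloneqq\sum_i\HH(X_i\mid O)-\HH(X_1,\ldots,X_j\mid O)
\]
for total correlation. We use the estimates
\begin{align}
 \TC(X_1,\ldots,X_j\mid O)&\le\TC(X_1,\ldots,X_j)+\II(X_1,\ldots,X_j;O),\label{eq:tc1}\\
 \TC(U_1,\ldots,U_j\mid O)&\le\TC(X_1,\ldots,X_j\mid O)+\sum_i\HH(U_i\mid X_i,O).\label{eq:tc2}
\end{align}
The first is immediate. For the second, the total correlation of the pairs $(U_i,X_i)$ lies between the two sides.

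The \emph{entropy function} of a tuple $X=(X_i)_{i\in\cI}$ is $h(S)=\HH(X_S)$, where $X_S=(X_i)_{i\in S}$. A \emph{resampling of $X$ over $X_S$} is a tuple $X^+$ with the law of $X$ and with $X_S^+=X_S$. Given $X_S$, it is taken to be independent of all variables defined before it.

A \emph{linear system} is a family of linear maps $(\chi_i)_{i\in\cI}$ on a finite-dimensional space over a finite field. Its \emph{rank function} assigns to $S$ the rank of $\chi_S=(\chi_i)_{i\in S}$. Over $\FF_2$, this is the entropy function of the images of a uniformly random vector. Extending the field does not change ranks.

We need one external fact about entropy.

\begin{lemma}\label{lem:chan}
Suppose that $\sum_S\lambda_Sh(S)\ge0$ for all entropy functions on $\cI$, where $\lambda_S\in\mathbb R$. If $m_i\le\HH(X_i\mid X_{\cI\setminus\{i\}})$ for every $i$, then the inequality also holds for $h(S)=\HH(X_S)-\sum_{i\in S}m_i$.
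\end{lemma}
\begin{proof}
Put $r_i=\sum_{S\ni i}\lambda_S$. Chan's theorem~\cite{Chan} states that, for a valid inequality, every $r_i$ is nonnegative and
\[
 \sum_S\lambda_S\HH(X_S)\ge\sum_ir_i\HH(X_i\mid X_{\cI\setminus\{i\}}).
\]
The right side is at least $\sum_ir_im_i$.
\end{proof}

A \emph{form} is an expression $\Lambda(h)=\sum_S\lambda_Sh(S)$ with integer coefficients. Let $\Lambda$ be a form on an index set with a distinguished element $0$, and let $c$ be a positive integer. We call $(\Lambda,c)$ a \emph{certificate} for a real number $\xi\in[0,c]$ if the following conditions hold.
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item Every entropy function satisfies $\Lambda(h)\ge\xi h(0)$.
\item For every $\eps>0$, some linear system over $\FF_2$ satisfies $h(0)>0$, $h(i)\le c\,h(0)$ for all $i$, and $\Lambda(h)\le(\xi+\eps)h(0)$.
\end{enumerate}

\section{An information inequality from an automaton}\label{sec:automata}

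This section proves the following statement. All constants in it, including those in $O(\cdot)$ terms, can be computed from the automaton.

\begin{proposition}\label{prop:certificate}
From a weighted automaton for $p$ one can compute an integer $b\ge2$ and a certificate for $\xi_b(p)$.
\end{proposition}

\subsection{A stable system of recurrences}

By adding a new initial state, we may assume that $u=e_1$. We may also assume that the matrices are nonnegative: write $M_a=M_a^+-M_a^-$ with nonnegative parts, and replace $M_a$ and $v$ by
\[
 \begin{pmatrix}M_a^+&M_a^-\\M_a^-&M_a^+\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}v\\-v\end{pmatrix}.
\]
Let $s$ be the resulting number of states, and write $v=v^+-v^-$ with nonnegative parts. Choose $b$ to be at least $2|A|$ and at least twice the sum of all entries of all the $M_a$. Put $\xi=\xi_b(p)$.

Consider the following equations for functions $m_1,\ldots,m_s,m_+,m_-,m_*$ from $A^*$ to $[0,\infty)$:
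\begin{align}
 b\,m_j(wa)&=\sum_{i=1}^s(M_a)_{ij}\,m_i(w)\qquad(j\in[s],\ a\in A),\label{eq:rec1}\\
 m_+(w)+\sum_{i=1}^sv_i^-m_i(w)&=m_-(w)+\sum_{i=1}^sv_i^+m_i(w),\label{eq:rec2}\\
 b\,m_*(w)&=b\,m_+(w)+\sum_{a\in A}m_*(wa).\label{eq:rec3}
\end{align}
Write $M_w$ for the product of the matrices along $w$. From now on, $m$ denotes the solution
\[
 m_j(w)=b^{-|w|}(e_1M_w)_j,\qquad
 m_\pm(w)=b^{-|w|}\max\{\pm p(w),0\},\qquad
 m_*(w)=\sum_{w'}b^{-|w'|}m_+(ww').
\]
At the empty word $\emp$ we have $m_*(\emp)=\xi$. The choice of $b$ gives $\sum_{|w|=\ell}\sum_{j\in[s]}m_j(w)\le2^{-\ell}$. It follows that every function in this solution satisfies
\begin{equation}\label{eq:summable}
 \sum_w(|w|+1)m_i(w)=O(1).
\end{equation}

Approximate solutions cannot lower the value of $m_*(\emp)$ by much.

\begin{lemma}\label{lem:stable}
Let $D,\eta\ge0$. Suppose that nonnegative functions $\mu_i$ satisfy \eqref{eq:rec1}--\eqref{eq:rec3} at every $w$ up to an error $(|w|+1)\eta$. Suppose also that $|\mu_j(\emp)-Dm_j(\emp)|\le\eta$ for $j\in[s]$. Then $\mu_*(\emp)\ge\xi D-O(\eta)$.
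\end{lemma}
\begin{proof}
Let $\epsilon(w)=\max_{j\in[s]}|\mu_j(w)-Dm_j(w)|$. By \eqref{eq:rec1},
\[
 \epsilon(wa)\le\tfrac12\epsilon(w)+\tfrac12(|w|+1)\eta,
\]
so $\epsilon(w)\le(|w|+1)\eta$ by induction. Equation \eqref{eq:rec2} and the nonnegativity of $\mu_\pm$ now give $\mu_+(w)\ge Dm_+(w)-O((|w|+1)\eta)$. Iterate \eqref{eq:rec3} to depth $\ell$ and discard the remaining values of $\mu_*$. This yields
\[
 \mu_*(\emp)\ge\sum_{|w|\le\ell}b^{-|w|}\bigl(Dm_+(w)-O((|w|+1)\eta)\bigr).
\]
Since $b\ge2|A|$, the total error is $O(\eta)$ uniformly in $\ell$. Let $\ell\to\infty$.
\end{proof}

We put the system into a uniform shape. Expand each integer coefficient as a repeated sum. Replace each occurrence of an unknown $m_i$ by a new unknown $m_{i'}$, and add the equation $m_{i'}(w)=m_i(w)$. Every equation then reads
\begin{equation}\label{eq:shape}
 \sum_{(i,a)\in L}m_i(wa)=\sum_{(i,a)\in L'}m_i(wa)\qquad(w\in A^*),
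\end{equation}
where $a\in A\cup\{\emp\}$ and no unknown occurs twice. We call $L$ and $L'$ its \emph{sides}. Passing back to the original system multiplies errors by a constant, so Lemma~\ref{lem:stable} still applies.

\subsection{The form and its lower bound}

Let $i$ range over all unknowns and all equations of the new system. Let $a$ range over $A\cup\{\emp,\#\}$, where $\#$ is a new symbol. Our random variables are $x_i$, $y_i$, $u_{i,a}$, $\bar u_i$ and $V_a$. The distinguished variable is $u_{1,\#}$. We abbreviate
\[
 X_i=(x_i,(u_{i,a})_a),\quad Y_i=(y_i,\bar u_i),\quad X=(X_i)_i,\quad Y=(Y_i)_i,\quad u_L=(u_{i,a})_{(i,a)\in L}.
\]
Let $\delta$ be the sum of the following nonnegative forms.
\begin{enumerate}[label=\textnormal{(D\arabic*)}]
\item $\II(V_a;X)$ for all $a$, and $\II(V_\emp;Y)$.
\item $\HH(Y_i\mid X_i,V_a)$ and $\HH(X_i\mid Y_i,V_\emp)$, for all $i,a$.
\item $\HH(u_{i,a}\mid\bar u_i,V_a)$ and $\HH(\bar u_i\mid u_{i,a},V_a)$, for all $i,a$.
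\item For each equation $e$, with its sides $L,L'$ taken in both orders, $\HH(u_L\mid u_{L'},u_{e,\emp})$ and the total correlation of $X_e$ and the variables $X_i$ with $(i,a)\in L$.
\item $\HH(u_{j,\#})$ for $2\le j\le s$.
\end{enumerate}

\begin{lemma}\label{lem:sound}
There is a computable integer $C$ such that every joint distribution satisfies
\[
 \HH(u_{*,\#})+C\delta\ge\xi\,\HH(u_{1,\#}).
\]
\end{lemma}
\begin{proof}
Fix a word $w=a_1\cdots a_\ell$ and put $a_0=\#$. Form successive copies $Z_0,Z_0',Z_1,Z_1',\ldots,Z_{\ell+1}$ of the whole tuple. Here $Z_j'$ resamples $Z_j$ over $Y$, and $Z_{j+1}$ resamples $Z_j'$ over $X$. Set
\[
 O_j=\bigl(V_{a_j}(Z_j),V_\emp(Z_j')\bigr),\qquad
 O^w=(O_0,\ldots,O_\ell),\qquad
 \mu_{i,a}(w)=\HH\bigl(u_{i,a}(Z_{\ell+1})\mid O^w\bigr).
\]
We show that the functions $\mu_i=\mu_{i,\emp}$ approximately solve \eqref{eq:shape}.

The first component of $O_j$ depends on the earlier copies only through $X(Z_j)$. The second depends on $Z_j$ and the earlier copies only through $Y(Z_j)$. Thus (D1) and the chain rule give
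\begin{equation}\label{eq:fresh}
 \II\bigl(O_j;X(Z_0),X(Z_j),O_0,\ldots,O_{j-1}\bigr)\le2\delta.
\end{equation}
Summing over $j$, and separately using (D2) twice at each step, we obtain
\begin{equation}\label{eq:memory}
 \II\bigl(X(Z_0);O^w\bigr)\le2(\ell+1)\delta,\qquad
 \HH\bigl(X_i(Z_{\ell+1})\mid X_i(Z_0),O^w\bigr)\le2(\ell+1)\delta.
\end{equation}

Now append a letter $a\in A$ to $w$. By \eqref{eq:fresh}, conditioning also on $O_{\ell+1}$ changes $\mu_{i,a}(w)$ by at most $2\delta$. Consider the three variables
\[
 u_{i,a}(Z_{\ell+1}),\qquad
 \bar u_i(Z_{\ell+1})=\bar u_i(Z_{\ell+1}'),\qquad
 u_{i,\emp}(Z_{\ell+1}')=u_{i,\emp}(Z_{\ell+2}).
\]
By (D3), the entropies of consecutive ones, given $O^{wa}$, differ by at most $\delta$. The same argument applies to the initial symbol $\#$. Hence
\begin{equation}\label{eq:shift}
 |\mu_{i,a}(w)-\mu_i(wa)|\le4\delta,\qquad |\HH(u_{i,\#})-\mu_i(\emp)|\le4\delta.
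\end{equation}

Let $e$ be an equation with sides $L,L'$. In the copy $Z_{\ell+1}$, consider $u_{e,\emp}$ and the variables $u_{i,a}$ with $(i,a)\in L$. By (D4), \eqref{eq:tc1}, \eqref{eq:tc2} and \eqref{eq:memory}, their total correlation given $O^w$ is $O((\ell+1)\delta)$. Using (D4) once more, we get
\begin{align*}
 \sum_{(i,a)\in L}\mu_{i,a}(w)
 &\le\HH(u_L\mid u_{e,\emp},O^w)+O((\ell+1)\delta)\\
 &\le\HH(u_{L'}\mid O^w)+O((\ell+1)\delta)
 \le\sum_{(i,a)\in L'}\mu_{i,a}(w)+O((\ell+1)\delta).
\end{align*}
The sides may be interchanged. By \eqref{eq:shift} and (D5), Lemma~\ref{lem:stable} therefore applies with $D=\HH(u_{1,\#})$ and $\eta=O(\delta)$. Its conclusion and \eqref{eq:shift} give the inequality.
\end{proof}

\subsection{Linear systems approaching equality}

\begin{proof}[Proof of Proposition~\ref{prop:certificate}]
Take $\Lambda=\HH(u_{*,\#})+C\delta$. Lemma~\ref{lem:sound} is condition (C1). To prove (C2), let $D$ be a large integer. For an unknown $i$, put $n_i(w)=\lfloor Dm_i(w)\rfloor$. For an equation $e$ with sides $L,L'$, put
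\[
 n_e(w)=\min\Bigl\{\sum_{(i,a)\in L}n_i(wa),\ \sum_{(i,a)\in L'}n_i(wa)\Bigr\}.
\]

A \emph{string} with word $w$ is an $\FF_2$-space with basis $\mathbf e_0,\ldots,\mathbf e_{|w|}$ and the following operators. For $a\in A$, the map $T_a$ sends $\mathbf e_{j-1}$ to $\mathbf e_j$ when the $j$th letter of $w$ is $a$, and kills the other basis vectors. The map $T_\emp$ is the identity. The maps $T_\#$ and $\varphi$ are the coordinate projections onto $\mathbf e_0$ and $\mathbf e_{|w|}$, respectively. Let $E_i$ be the direct sum, over all $w$, of $n_i(w)$ strings with word $w$. By \eqref{eq:summable}, $\dim E_i=O(D)$.

For a side $L$ of $e$, define $\psi_L\colon\bigoplus_{(i,a)\in L}E_i\to E_e$ as follows. For each $w$, select $n_e(w)$ strings in total from the strings with word $wa$ in $E_i$, where $(i,a)\in L$. Match them with the strings with word $w$ in $E_e$. On a selected string, send $\mathbf e_j$ to $\mathbf e_j$ for $j\le|w|$. Send all other basis vectors to zero. The map $\psi_L$ is surjective and commutes with every $T_a$, including $T_\#$.

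For the unknowns $i$, choose $x_i\in E_i$ uniformly and independently. For each equation, put $x_e=\psi_L(x)+\psi_{L'}(x)$. The tuple $x$ is then uniform on a subspace invariant under all the $T_a$. Let $y$ be an independent copy of $x$, and define
\[
 u_{i,a}=\varphi T_ax_i,\qquad \bar u_i=\varphi y_i,\qquad V_a=(y_i+T_ax_i)_i.
\]
The terms in (D1) vanish by invariance of the subspace. Those in (D2) and (D3) vanish by the displayed formulas. Since $u_{i,\#}$ has rank $n_i(\emp)$, the terms in (D5) vanish, $\HH(u_{1,\#})=D$, and $\HH(u_{*,\#})=\lfloor\xi D\rfloor$.

The total correlation in (D4) is zero because $\psi_{L'}$ is surjective and the two sides use different unknowns. Finally,
\[
 u_{e,\emp}=\varphi\psi_L(x)+\varphi\psi_{L'}(x).
\]
Here $\varphi\psi_L(x)$ lists the coordinates of $u_L$ on the selected strings, and likewise for $L'$. Consequently,
\[
 \HH(u_L\mid u_{L'},u_{e,\emp})\le\sum_w\Bigl(\sum_{(i,a)\in L}n_i(wa)-n_e(w)\Bigr).
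\]
This is $o(D)$ by \eqref{eq:shape}, \eqref{eq:summable} and dominated convergence. Thus $\Lambda=\xi D+o(D)$. Every variable has rank at most $cD$ for a computable integer $c\ge\xi$.
\end{proof}

\section{Tests and ternary codes}\label{sec:tests}

We next rewrite a certificate using operations that can be expressed by gluing hypergraphs.

A \emph{test} on $\cI$ is a pair $\tau=(S,T)$ of nonempty subsets such that $S=\cI$ or $S\cap T=\emp$. Its \emph{value} is
\[
 \tau(h)\coloneqq h(S)+h(T)-h(S\cup T).
\]
Its \emph{output} on a random tuple $X$ is $\tau X\coloneqq X_T^+$, where $X^+$ resamples $X$ over $X_S$. If $S=\cI$, the output is $X_T$.

Each variable will occupy two vertices. Put $Q=\cI\times\{1,2\}$ and $q=|Q|$. Let $\cR$ be a family of $3$-subsets of $Q$. An \emph{$\cR$-code} is a subspace $\cC\le(\FF^d)^Q$, with $d\ge1$, that has two properties:
\begin{itemize}
\item for each $i\in\cI$, the projection $\chi_i$ of $\cC$ to the coordinates $\{i\}\times\{1,2\}$ is surjective;
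\item a word lies in $\cC$ whenever its restriction to each member of $\cR$ is the restriction of some codeword.
\end{itemize}
The maps $\chi_i$ make $\cC$ a linear system on $\cI$. Both properties survive field extension.

\begin{proposition}\label{prop:tests}
From a certificate for $\xi$ and an integer $q_0$, one can compute $\cI$, $\cR$, tests $\tau_1,\ldots,\tau_R$, and an integer $B$, with
\[
 q\ge q_0,\qquad |\cR|\le q,\qquad R\ge2,\qquad \Theta\coloneqq B-\xi/|\cI|\ge7,
\]
such that the following statements hold.
\begin{enumerate}
\item All jointly distributed $W$ and $X=(X_i)_{i\in\cI}$ satisfy
\[
 \sum_{r=1}^R\II(W;\tau_rX)\le\Theta\Bigl(\sum_{i\in\cI}\HH(X_i)-\HH(X\mid W)\Bigr).
\]
\item For every $\eps>0$, some $\cR$-code in $(\FF_2^d)^Q$ has a rank function with $\sum_r\tau_r(h)\ge(q\Theta-\eps)d$.
\end{enumerate}
\end{proposition}
\begin{proof}
We modify the certificate $(\Lambda,c)$ and its linear systems in three steps, and then read off the tests. After taking the direct sum of a system with itself, we may write $h(0)=2d$.

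\emph{Equal ranks.} Split every variable other than $X_0$ into $c$ variables with values in $\FF_2^{2d}$, and regard $X_0$ as a uniform element of this space. Introduce an independent uniform variable $X_\bullet\in\FF_2^{2d}$, and add it to each of the others. In $\Lambda$, replace each joint entropy by the entropy of the corresponding new variables given $X_\bullet$. Applying (C1) for each value of $X_\bullet$ shows that
\begin{equation}\label{eq:masked}
 \Lambda\ge\xi\,\HH(X_0\mid X_\bullet)
\end{equation}
for all distributions. In our linear systems, the value of $\Lambda$ is unchanged and every variable has rank $2d$.

\emph{Ternary equations.} Divide each variable into two halves in $\FF_2^d$, and list all halves as $x_1,\ldots,x_s$. By adding independent uniform variables, we may assume that the even number $s$ is at least $q_0$. The possible values of $(x_1,\ldots,x_s)$ are the solutions of $s$ equations $\sum_lA_{jl}x_l=0$, where $j\in[s]$ and the $A_{jl}$ are $d\times d$ matrices. Introduce new halves $y_{j,l}$, with $l$ read modulo $s$, subject to
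\[
 y_{j,l}=y_{j,l-1}+A_{jl}x_l\qquad(j,l\in[s]).
\]
These ternary equations can be solved exactly when the original equations hold, and then the $y_{j,0}$ are free. For odd $j$, combine $y_{j,l}$ and $y_{j+1,l}$ into one new variable. It has rank $2d$.

\emph{Equal entropies.} Add an independent uniform variable $X_\circ\in\FF_2^{2d}$. For each earlier variable $X_i$, add $X_{i'}=X_i+X_\circ$. This gives one more ternary equation for each earlier half. Let $\cI$ be the final index set, and let $\cR$ consist of the triples of halves appearing in the ternary equations. These data do not depend on the linear system. We have $|\cR|=2s^2+s\le q$, and our systems are $\cR$-codes.

For each triple $X_i,X_{i'},X_\circ$, take the three pairwise mutual informations and the three entropies of one variable given the other two. Let $\delta'$ be the sum of all these terms and $\II(X_0;X_\bullet)$. It vanishes on our codes. For arbitrary random variables, the inequality
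\[
 \HH(U_1)\le\HH(U_2)+\HH(U_1\mid U_2,U_3)+\II(U_1;U_3)
\]
shows that every $\HH(X_i)$ is within $\delta'$ of $\HH(X_\circ)$. Hence $\HH(X_0\mid X_\bullet)$ is at least the average of the $\HH(X_i)$ minus $3\delta'$. By \eqref{eq:masked}, the form $\Lambda'=\Lambda+3c\delta'$ satisfies
\begin{equation}\label{eq:homog}
 \Lambda'(h)\ge\frac{\xi}{|\cI|}\sum_ih(i)
\end{equation}
for all entropy functions. On our codes, $\Lambda'(h)/(2d)$ comes arbitrarily close to $\xi$.

\emph{The tests.} The test $(\cI,S)$ has value $h(S)$. For $S=\{i_1,\ldots,i_l\}$, the tests $(\{i_1,\ldots,i_{j-1}\},\{i_j\})$ with $2\le j\le l$ have total value $\sum_{i\in S}h(i)-h(S)$. We can therefore compute a list of tests with total value
\[
 -\Lambda'(h)+\sum_i\nu_ih(i)
\]
for some integers $\nu_i$. Put $B=c+7+\sum_i|\nu_i|$. For each $i$, append $B-\nu_i$ copies of $(\cI,\{i\})$. The whole list has value $B\sum_ih(i)-\Lambda'(h)$. Since $q\Theta=qB-2\xi$, this proves (ii).

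For (i), put
\[
 \iota_i=\II(W;X_i),\qquad
 \omega=\sum_i\HH(X_i\mid W)-\HH(X\mid W),\qquad
 m_i=\HH(X_i\mid W,X_{\cI\setminus\{i\}}),
\]
and let $h(S)=\HH(X_S)-\sum_{i\in S}m_i$. The right side of (i) is $\Theta(\sum_i\iota_i+\omega)$. Also
\[
 0\le h(i)-\iota_i=\II(X_i;X_{\cI\setminus\{i\}}\mid W)\le\omega.
\]
Every test $\tau=(S,T)$ satisfies $\II(W;\tau X)\le\tau(h)$. If $S=\cI$, this follows from $\HH(X_T\mid W)\ge\sum_{i\in T}m_i$. If $S\cap T=\emp$, data processing gives $\II(W;\tau X)\le\II(X_S;X_T)=\tau(h)$. We use this bound on the first part of the list, and the exact values $\iota_i$ on the appended tests. By Lemma~\ref{lem:chan}, the function $h$ satisfies \eqref{eq:homog}. Thus
\begin{align*}
 \sum_r\II(W;\tau_rX)
 &\le-\Lambda'(h)+\sum_i\nu_ih(i)+\sum_i(B-\nu_i)\iota_i\\
 &\le\Theta\sum_i\iota_i+\omega\sum_i|\nu_i|
 \le\Theta\Bigl(\sum_i\iota_i+\omega\Bigr).\qedhere
\end{align*}
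\end{proof}

\section{A single pair of hypergraphs}\label{sec:pair}

Fix $k\ge3$. Call a $k$-graph \emph{pair-connected} if any two edges are joined by a sequence of edges in which consecutive members share at least two vertices. We first choose a $k$-graph that identifies the coordinates of a codeword.

\begin{lemma}\label{lem:block}
There is $q_0=q_0(k)$ with the following property. If $|Q|=q\ge q_0$ and $\cR$ consists of at most $q$ triples in $Q$, then some $k$-graph $K$ on $Q$ satisfies the following conditions.
\begin{enumerate}
\item Every member of $\cR$ and every pair of vertices lies in an edge.
\item $K$ is pair-connected and has minimum degree greater than $3q$.
\item $K$ has no nontrivial automorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Prescribe one edge containing each member of $\cR$. Include every other $k$-set independently with probability $1/2$. With probability $1-o(1)$, the degree condition holds, and for all distinct $x,y,y'$ there is a $(k-2)$-set $P$ such that both $P\cup\{x,y\}$ and $P\cup\{x,y'\}$ are edges. This gives (i) and (ii).

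A permutation $\pi$ that moves $j$ vertices moves at least $\frac jk\binom{q-2}{k-1}$ of the $k$-sets. There are therefore $\Omega(jq^2)$ disjoint pairs $\{e,\pi e\}$ of distinct unprescribed $k$-sets. So $\pi$ is an automorphism with probability $2^{-\Omega(jq^2)}$. There are at most $q^j$ such permutations, and a union bound gives (iii).
\end{proof}

Fix a certificate for $\xi$ and apply Proposition~\ref{prop:tests} with this $q_0$. Find $K$ by exhaustive search, and number the elements of $Q$ from $1$ to $q$. Put
\[
 g\coloneqq Rq,\qquad \kappa\coloneqq q\Theta=qB-2\xi\ge7q.
\]

Let $F_0$ have vertex set $\{z\}\cup([R]\times Q)$. We call $\{r\}\times Q$ its $r$th \emph{block}. It has three kinds of edges.
\begin{enumerate}
\item Each block carries a copy of $K$.
\item For each $r$ and each cyclic interval $P\subseteq Q$ of length $k-1$, the set $\{z\}\cup(\{r\}\times P)$ is an edge.
\item For each ordered pair $r\ne r'$, the set $(\{r\}\times[k-1])\cup\{(r',1)\}$ is an edge.
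\end{enumerate}
Every permutation of the blocks is an automorphism of $F_0$. Let $F$ be the blowup of $F_0$ in which $z$ remains a single vertex and every other vertex is replaced by $g$ copies.

To define $G$, start with $F_0$. For each test $\tau_r=(S,T)$, attach a copy $K_r^+$ of $K$ to the $r$th block by identifying the corresponding vertices of $S\times\{1,2\}$. If $S=\cI$, then $K_r^+$ is the block itself. The vertices of $K_r^+$ labeled by $T\times\{1,2\}$ are \emph{outputs}. Call the resulting $k$-graph $G_0$. Let $G$ consist of two copies of $G_0$ with corresponding outputs identified. We write $z,z'$ for its two special vertices.

\begin{lemma}\label{lem:rigid}
The $k$-graph $G$ is pair-connected. Every homomorphism $G\to F_0$ sends $z$ and $z'$ to $z$. For some permutation $\pi$ of $[R]$, it sends each copy of $K$ with index $r$ onto block $\pi(r)$, preserving the labels in $Q$.
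\end{lemma}
\begin{proof}
The copies of $K$ with index $r$ form a chain in which consecutive members share at least two vertices. Every edge of the second or third kind shares a pair with a block. The two edges of the third kind between blocks $r$ and $r'$ share a pair with each other. Hence $G$ is pair-connected.

Since $K$ covers pairs, a homomorphism $K\to F_0$ is injective. Suppose that its image meets two blocks. Then all its vertices other than $z$ have labels in $[k-1]$. Inside the image, each of them lies in at most $2q+1$ edges, contrary to the degree condition. The image therefore lies in one block together with $z$. It cannot contain $z$, which has degree $q$ in this set. So the image is a block, and Lemma~\ref{lem:block}(iii) shows that labels are preserved.

Copies of $K$ that share a vertex go to the same block. This defines $\pi$. It is injective because $(r,1)$ and $(r',1)$ lie in a common edge. Finally, $z$ is the only vertex of $F_0$ that lies in an edge with $(\pi(1),q)$ and in an edge with $(\pi(2),q)$.
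\end{proof}

\section{Embedding the forbidden hypergraph}\label{sec:lower}

\begin{proposition}\label{prop:lower}
We have $f_{F,G}(n)\ge n^{1/\kappa-o(1)}$.
\end{proposition}

Fix $\eps>0$. Let $t$ be large, let $n=\lceil t^{\kappa+\eps}\rceil$, and let $\Gamma$ be an $n$-vertex $k$-graph with $\alpha_F(\Gamma)<t$. By monotonicity, it suffices to find a copy of $G$ in $\Gamma$. Put $\Delta=n/t^3$. The blowup in the definition of $F$ gives a random copy of $F_0$ in which no block vertex is predictable.

\begin{lemma}\label{lem:spread}
There is a random embedding $(\mathbf z,X)$ of $F_0$ in $\Gamma$, where $\mathbf z$ is the image of $z$ and $X$ lists the other $g$ images, such that
\[
 \HH(\mathbf z)\ge\log n-1,\qquad \HH(X\mid\mathbf z)\ge g\log(n/t)-O(1).
\]
Given $\mathbf z$ and all other coordinates, each coordinate of $X$ takes any value with probability at most $1/\Delta$.
\end{lemma}
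\begin{proof}
Begin with all embeddings of $F_0$. Suppose that, for some vertex $x\ne z$, an embedding $\phi$ of $F_0-x$ has at least one but fewer than $\Delta$ surviving extensions. Delete these extensions. Declare \emph{bad} every union of the image of $\phi$ with $g$ of the images of $x$ in the extensions just deleted. Repeat as long as possible, and let $\cF$ be the surviving family. Each pair $(x,\phi)$ is used at most once. So there are at most $gn^g\Delta^g$ bad sets, each of size $2g$.

A copy of $F$ contains $g^g$ natural embeddings of $F_0$. If any of them is deleted, the first such deletion produces a bad set inside the copy. Thus every copy of $F$ contains a bad set or a member of $\cF$.

Put $\theta=8t/n$. Call a vertex \emph{rich} if it is the image of $z$ in at least $\theta^{-g}/4$ members of $\cF$. Suppose that $n'\ge n/2$ vertices are not rich, and sample each of these with probability $\theta$. The expected size of the sample is $\theta n'\ge4t$. In expectation, it contains at most $\theta n'/4$ members of $\cF$, and at most
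\[
 g(n\Delta\theta^2)^g=g(64/t)^g\le1
\]
bad sets. Removing one vertex from each of these leaves, for some sample, an $F$-free set of size at least $3t-1$. This is a contradiction.

Choose $\mathbf z$ uniformly among the rich vertices. Then choose uniformly a member of $\cF$ that sends $z$ to $\mathbf z$. The entropy bounds follow, and the last assertion holds because no further deletion is possible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $X^r$ be the part of $X$ on block $r$. We regard it as a tuple indexed by $\cI$ whose entries are pairs of vertices. Put $W_r=(\mathbf z,X^1,\ldots,X^{r-1})$.

For a shift $j$ modulo $R$, apply the test $\tau_{r+j}$ to $X^r$, for every $r$. Each resampling uses the marginal law of $X^r$ and fresh randomness. Let $Y^{(j)}$ be the list of all outputs. The chain rule and data processing give
\[
 \II(\mathbf z;Y^{(j)})\le\sum_r\II(W_r;\tau_{r+j}X^r).
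\]
Sum over $j$ and apply Proposition~\ref{prop:tests}(i) to each block. We obtain
\[
 \sum_j\II(\mathbf z;Y^{(j)})
 \le\Theta\sum_r\bigl(q\log n-\HH(X^r\mid W_r)\bigr)
 =\Theta\bigl(g\log n-\HH(X\mid\mathbf z)\bigr)
 \le R\kappa\log t+O(1).
\]
Hence some $Y=Y^{(j)}$ satisfies $\HH(\mathbf z\mid Y)\ge\eps\log t-O(1)$. After renumbering the blocks, we may take $j=0$.

Each resampled tuple is an embedding of $K$. So we have constructed a random homomorphism $G_0\to\Gamma$ whose restriction to the outputs is $Y$. Resampling it over $Y$ gives a random homomorphism $G\to\Gamma$. Let $\mathbf z'$ be the image of $z'$. By conditional independence and Fano's inequality,
\[
 \HH(\mathbf z\mid Y)=\HH(\mathbf z\mid Y,\mathbf z')\le1+\Pr[\mathbf z\ne\mathbf z']\log n.
\]
Therefore
\begin{equation}\label{eq:separate}
 \Pr[\mathbf z\ne\mathbf z']\ge\frac{\eps}{\kappa+\eps}-o(1).
\end{equation}

It remains to rule out the other collisions. Let $x\ne z$ be a vertex of $G_0$. It lies in the union $U$ of some block $r$ and $K_r^+$, where $|U|\le2q$. The last assertion of Lemma~\ref{lem:spread} remains true under less conditioning, by averaging. Apply it one coordinate at a time, first to $X^r$ and then to its resampling. Given all images of $G_0-U$, each assignment to $U$ then has probability at most $\Delta^{-|U|}$. So for any function $\psi$ of the images of the other vertices of $G_0$,
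\begin{equation}\label{eq:guess}
 \Pr[\text{the image of $x$ equals }\psi]\le n^{|U|-1}\Delta^{-|U|}\le t^{6q}/n=o(1).
\end{equation}
This covers all collisions within one copy of $G_0$.

Now take a non-output vertex from each copy, other than the pair $z,z'$. By symmetry, the first is some $x\ne z$. Given $Y$, the two images are independent. Their collision probability is thus at most the probability that $x$ receives its most likely image given $Y$. This is $o(1)$ by \eqref{eq:guess}. Together with \eqref{eq:separate}, this shows that the homomorphism is injective with positive probability.
\end{proof}

\section{Hosts with small $F$-free sets}\label{sec:upper}

\begin{proposition}\label{prop:upper}
We have $f_{F,G}(n)\le n^{1/\kappa+o(1)}$.
\end{proposition}

We first build a partite template in which the outputs determine $z$. We then superpose several randomly placed copies of it.

\subsection{The template}

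Fix $\eps\in(0,1)$, and take a code from Proposition~\ref{prop:tests}(ii). Put $D=\sum_r\tau_r(h)$, so that $D\ge(\kappa-\eps)d\ge2d$. Extend scalars to a large field $\FF$ of characteristic $2$, and denote the extended code by $\cC$. Set
\[
 t=|\FF|^d,\qquad n=|\FF|^D.
\]
For $\tau_r=(S,T)$, the subspace $N_r=\ker\chi_S+\ker\chi_T$ has codimension $\tau_r(h)$ in $\cC$. Hence, for each permutation $\pi$ of $[R]$, the subspace
\[
 N^\pi=\{\zeta\in\cC^R\colon \zeta_{\pi(r)}\in N_r\text{ for all }r\}
\]
has codimension $D$. An element $\zeta\in\cC^R$ has one coordinate $\zeta_x\in\FF^d$ for each vertex $x\ne z$ of $F_0$. Choose a $D$-dimensional subspace $Z\le\cC^R$ that meets every $N^\pi$ trivially and maps onto $\FF^d$ in every coordinate. Each requirement is ensured by the nonvanishing of a nonzero polynomial in the entries of a basis of $Z$. The number and degrees of these polynomials do not depend on $\FF$, so $Z$ exists when $\FF$ is large.

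The template $\Pi$ has the elements of $Z$ as its vertices of \emph{role} $z$. Its vertices of role $x\ne z$ are the pairs $(x,y)$ with $y\in\FF^d$; we call them \emph{classes}. Its edges are obtained by placing, for each $\zeta\in Z$, a copy of $F_0$ on $\zeta$ and the $g$ classes $(x,\zeta_x)$. Each class is used by exactly $n/t$ elements of $Z$.

\begin{lemma}\label{lem:collapse}
Every homomorphism $G\to\Pi$ identifies $z$ and $z'$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:rigid} to the roles of the images. The vertices $z,z'$ go to elements $\zeta,\zeta'\in Z$, and each copy of $K$ receives a word in $(\FF^d)^Q$. On every edge of $K$, and hence on every member of $\cR$, this word agrees with a codeword. It therefore lies in $\cC$.

The edges through $z$ and $z'$ show that the two blocks with index $r$ receive $\zeta_{\pi(r)}$ and $\zeta'_{\pi(r)}$. Write $\tau_r=(S,T)$. Along the chain joining these blocks, the successive differences lie in $\ker\chi_S$, $\ker\chi_T$ and $\ker\chi_S$. Thus $\zeta-\zeta'\in Z\cap N^\pi=\{0\}$.
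\end{proof}

\subsection{Random superposition}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $V$ be a set of $n$ vertices, and take $J=\lceil\log^2n\rceil$ colors. Independently for each color $c$, define a map $\lambda_c\colon V\to V(\Pi)$ as follows. Choose a uniformly random bijection $V\to Z$, and give each vertex an independent uniform role in $V(F_0)$. A vertex of role $z$ goes to its image under the bijection. Any other vertex goes to an independent uniform class of its role.

Color the pairs of $V$ independently and uniformly. A $k$-set is an edge of $\Gamma$ if all its pairs have the same color $c$ and $\lambda_c$ maps it onto an edge of $\Pi$. Since $G$ is pair-connected, all edges of a copy of $G$ would have one color $c$. But $\lambda_c$ is injective on the vertices of role $z$, which contradicts Lemma~\ref{lem:collapse}. So $\Gamma$ is $G$-free.

Put
\[
 P=\binom{|V(F)|}2,\qquad \ell=J^{P+1},\qquad s=2g(g+1)t\ell.
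\]
For large $\FF$ we have $s\le n/2$. Fix an $s$-set $U\subseteq V$. We show that $U$ is $F$-free with probability $\exp(-\Omega(Jt\ell))$. The implied constants depend only on $F$.

\emph{Finding a good color.} Fix a color. Call a class \emph{small} if it receives fewer than $g\ell$ vertices of $U$, which is half the expected number. By Chernoff's inequality, any given $\lceil t/8\rceil$ classes are all small with probability $\exp(-\Omega(t\ell))$. There are at most $2^{gt}$ choices of these classes. So with probability $1-\exp(-\Omega(t\ell))$, at most $t/8$ classes are small and at least $u=\lfloor t\ell/(8g)\rfloor$ vertices of $U$ have role $z$.

Condition on such roles and classes, and reveal the images in $Z$ of $u$ vertices of role $z$, one at a time. Accept a vertex if none of its $g$ classes is small or already used by $\ell$ accepted vertices. At any time, at most $t/8+gu/\ell\le t/4$ classes are excluded. They exclude at most $n/4$ elements of $Z$. Since at least $n/2$ elements remain, each vertex is accepted with conditional probability at least $1/2$. Call the color \emph{good} if at least $u/4$ vertices are accepted. A color fails to be good with probability $\exp(-\Omega(t\ell))$. By independence, all colors fail with probability $\exp(-\Omega(Jt\ell))$.

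\emph{Finding a copy of $F$.} Fix the maps $\lambda_c$ and a good color $c$. In each class that is not small, choose $\ell$ disjoint groups of $g$ vertices of $U$. A \emph{candidate} consists of an accepted vertex and one group from each of its classes. There are at least $u\ell^g/4$ candidates. A candidate spans a copy of $F$ if all its pairs with distinct roles have color $c$.

Such a pair lies in at most $\ell^{g-1}$ candidates. This is clear if it contains the accepted vertex. Otherwise there are at most $\ell$ choices for that vertex and $\ell^{g-2}$ for the remaining groups. A greedy choice therefore gives at least $u\ell/(4P)$ candidates, no two of which share a pair with distinct roles. They succeed independently, each with probability at least $J^{-P}$. All of them fail with probability at most
\[
 \exp\bigl(-J^{-P}u\ell/(4P)\bigr)=\exp(-\Omega(Jt\ell)).
\]

There are at most $n^s=\exp(O(t\ell\log n))$ choices of $U$, and $J/\log n\to\infty$. Hence some outcome has
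\[
 \alpha_F(\Gamma)<s=t(\log n)^{O(1)}\le n^{1/(\kappa-\eps)+o(1)}.
\]
As $|\FF|$ runs through the powers of $2$, consecutive values of $n$ differ by the constant factor $2^D$. Monotonicity extends the bound to all large $n$. Finally, let $\eps\to0$.
\end{proof}

\section{Transcendental and undecidable exponents}\label{sec:cons}

Propositions~\ref{prop:lower} and~\ref{prop:upper}, with $N=qB$, give the transfer theorem.

\begin{theorem}\label{thm:transfer}
Fix $k\ge3$. From a certificate for $\xi$ one can compute $k$-graphs $F,G$ and an integer $N>2\xi+1$ such that $f_{F,G}(n)=n^{1/(N-2\xi)+o(1)}$.
\end{theorem}

Together with Proposition~\ref{prop:certificate}, this proves Theorem~\ref{thm:main}. It remains to choose the automata. Recognizable functions are effectively closed under integer linear combinations and pointwise products, by taking direct sums and Kronecker products of matrices.

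\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $A=\{0,1\}$, and write $|w|_y$ for the number of occurrences of $y$ as a factor of $w$. The functions $3^{|w|_0}$, $|w|_1$ and $|w|_{10}$ are recognizable. So is
\[
 p(w)=1-\bigl(3^{|w|_0}-|w|_1\bigr)^2-|w|_{10}.
\]
This function equals $1$ on the words $0^j1^{3^j}$ and is nonpositive elsewhere. Hence
\[
 \xi_b(p)=\sum_{j\ge0}b^{-2(j+3^j)}.
\]
The base-$b$ expansion is not eventually periodic, so the sum is irrational. Its $j$th partial sum has denominator $d_j=b^{2(j+3^j)}$ and error $d_j^{-3+o(1)}$. By Roth's theorem~\cite{Roth}, an irrational algebraic number has only finitely many rational approximations $x/y$ with error below $y^{-5/2}$. Thus $\xi_b(p)$ is transcendental, and so is the exponent in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
An instance consists of two morphisms $\phi_1,\phi_2\colon A^*\to\{1,2\}^*$. A solution is a nonempty word $w$ with $\phi_1(w)=\phi_2(w)$, and the existence of a solution is undecidable~\cite{Post}. Let $\beta_i(w)$ be the integer with ternary expansion $\phi_i(w)$. Since the digit $0$ is not used, $\beta_i(w)$ determines $\phi_i(w)$. The recurrence
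\[
 \beta_i(wa)=3^{|\phi_i(a)|}\beta_i(w)+\beta_i(a)
\]
shows that $\beta_i$ is recognizable. Put
\[
 p(w)=\mathbf 1_{w\ne\emp}-\bigl(\beta_1(w)-\beta_2(w)\bigr)^2.
\]
Then $p(w)>0$ exactly when $w$ is a solution. So $\xi_b(p)=0$ exactly when there is no solution, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BCL} J.~Balogh, C.~Chen and H.~Luo, On the maximum $F$-free induced subgraphs in $K_t$-free graphs, \emph{Random Structures Algorithms} 66 (2025).

\bibitem{BR} J.~Berstel and C.~Reutenauer, \emph{Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.

\bibitem{Chan} T.~H.~Chan, Balanced information inequalities, \emph{IEEE Trans. Inform. Theory} 49 (2003), 3261--3267.

\bibitem{CFG} D.~Conlon, J.~Fox, B.~Gunby, X.~He, D.~Mubayi, A.~Suk and J.~Verstra\"ete, On off-diagonal hypergraph Ramsey numbers, arXiv:2404.02021.

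\bibitem{DRR} A.~Dudek, T.~Retter and V.~R\"odl, On generalized Ramsey numbers of Erd\H{o}s and Rogers, \emph{J. Combin. Theory Ser. B} 109 (2014), 213--227.

\bibitem{Erd} P.~Erd\H{o}s, On the combinatorial problems which I would most like to see solved, \emph{Combinatorica} 1 (1981), 25--42.

\bibitem{ER} P.~Erd\H{o}s and C.~A.~Rogers, The construction of certain graphs, \emph{Canad. J. Math.} 14 (1962), 702--707.

\bibitem{GJS} L.~Gishboliner, O.~Janzer and B.~Sudakov, Induced subgraphs of $K_r$-free graphs and the Erd\H{o}s--Rogers problem, arXiv:2409.06650.

\bibitem{Haj} S.~Hajebi, Lexicographic amplification for directed hypergraphs, arXiv:2612.06264.

\bibitem{HaN} H.~Hatami and S.~Norine, Undecidability of linear inequalities in graph homomorphism densities, \emph{J. Amer. Math. Soc.} 24 (2011), 547--565.

\bibitem{HN} X.~He and J.~Nie, Generalized Erd\H{o}s--Rogers problems for hypergraphs, arXiv preprint, 2025.

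\bibitem{KR} S.~Kopparty and B.~Rossman, The homomorphism domination exponent, \emph{European J. Combin.} 32 (2011), 1097--1114.

\bibitem{KY} L.~K\"uhne and G.~Yashfe, On entropic and almost multilinear representability of matroids, arXiv:2206.03465.

\bibitem{Li} C.~T.~Li, Undecidability of network coding, conditional information inequalities, and conditional independence implication, \emph{IEEE Trans. Inform. Theory} 69 (2023), 3493--3510.

\bibitem{LL} H.~Li and X.~Liu, Turing universality, computability, and incompleteness in hypergraph Tur\'an theory, arXiv preprint, 2026.

\bibitem{MaV} S.~Mattheus and J.~Verstra\"ete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.

\bibitem{Mat} F.~Mat\'u\v{s}, Infinitely many information inequalities, \emph{Proc. IEEE Int. Symp. Inform. Theory} (2007), 41--44.

\bibitem{MSZ} A.~Mehta, W.~Slofstra and Y.~Zhao, Positivity is undecidable in tensor products of free algebras, arXiv:2312.05617.

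\bibitem{MV} D.~Mubayi and J.~Verstra\"ete, Erd\H{o}s--Rogers functions for arbitrary pairs of graphs, arXiv:2407.03121.

\bibitem{Post} E.~L.~Post, A variant of a recursively unsolvable problem, \emph{Bull. Amer. Math. Soc.} 52 (1946), 264--268.

\bibitem{Roth} K.~F.~Roth, Rational approximations to algebraic numbers, \emph{Mathematika} 2 (1955), 1--20.

\bibitem{ZY} Z.~Zhang and R.~W.~Yeung, On characterization of entropy function via information inequalities, \emph{IEEE Trans. Inform. Theory} 44 (1998), 1440--1452.

\end{thebibliography}
\end{document}
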